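\documentclass{ws-ijmpa}
\usepackage[super,compress]{cite}
\usepackage{amsmath}
\newcommand{\TM}{{\rm TM}}
\newcommand{\TE}{{\rm TE}}
\newcommand{\re}{{\rm Re}\,}
\begin{document}

\title{Exact low-temperature laws of the Casimir effect for graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermal Casimir interaction of two graphene sheets is investigated analytically, using the Lifshitz theory with the full one-loop polarization tensor. The known asymptotic expressions for this tensor are turned into two-sided bounds valid at any temperature, wave vector, energy gap and chemical potential. We then determine the exact coefficient of the leading thermal correction at low temperature, with control of the remainder. For pristine graphene the thermal pressure is $-A(k_BT)^3/(\hbar^2v_F^2a)+O(T^4)$, where $a$ is the separation and $A\approx0.277$ is given by an elementary integral. For a chemical potential at the band edge we calculate the residual entropy and trace it to the image energy of thermally created carriers. For doped graphene the correction to the free energy is $-\gamma(a)T^2$ with an explicit $\gamma(a)$. This coefficient is negative at large separations, so that the Casimir entropy of doped graphene takes negative values.
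\end{abstract}

\ccode{PACS numbers: 12.20.Ds, 42.50.Lc, 65.80.Ck, 78.67.Wj}

\section{Introduction}

At low energies the electrons in graphene behave as Dirac fermions in (2+1) dimensions, with the Fermi velocity $v_F\approx c/300$ as the limiting speed. Their electromagnetic response is described by the one-loop polarization tensor, which is known for any temperature, energy gap and chemical potential.\cite{BFGV,FMV,BKMP,BFV} Together with the Lifshitz formula,\cite{book} this tensor determines the Casimir interaction of two graphene sheets.

The thermal correction to this interaction is large already at separations of the order of $\hbar v_F/(k_BT)$.\cite{GS} In Refs.~\citen{KM15} and \citen{K16} it was divided into two parts. The implicit part comes from replacing the frequency integral by the Matsubara sum, and the explicit part comes from the temperature dependence of the tensor. These papers gave simple asymptotic expressions for the tensor of pristine graphene at nonzero Matsubara frequencies and compared the two parts numerically at room temperature. The expressions were later extended to gapped and doped graphene,\cite{Bim} and the thermal effect has been measured.\cite{Liu}

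The behavior at low temperature was studied in connection with the Nernst heat theorem. For pristine graphene, Ref.~\citen{Bez} found that the thermal correction varies as $T^3\ln T$ for the free energy and as the inverse separation for the pressure. Reference~\citen{KM20} considered a gap $2m$ and a chemical potential $\mu$ (see Ref.~\citen{rev} for a review, and Ref.~\citen{KE} for an atom near graphene). It computed a term of order $T^5$ for $\mu<m$ and found a nonzero entropy at $T=0$ for $\mu=m$. For $\mu>m$ it concluded that the entropy vanishes and that the implicit part is the leading one. These are leading-order calculations which rely on linearizing the Lifshitz formula in the thermal correction to the tensor. The parameter of this linearization need not be small at low frequencies and wave vectors.

In this paper, we obtain the exact leading coefficients for pristine graphene, for $\mu=m$ and for $\mu>m$. Retardation and both polarizations are retained, no expansion in the coupling constant is made, and all discarded terms are estimated. The powers of $T$ are not claimed as new. The new results are the exact coefficients with their proofs, the negative entropy of doped graphene, and bounds which hold at all temperatures.

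In Sec.~2 we write the Lifshitz formula in convenient variables. Section~3 contains the bounds on the polarization tensor. Section~4 is devoted to pristine graphene, Sec.~5 to a chemical potential at the band edge, and Sec.~6 to doped graphene. The results and their limitations are discussed in Sec.~7.

\section{Lifshitz Formula for Two Graphene Sheets}

We consider two identical free-standing sheets at separation $a$. The temperature is varied at fixed $m\geq0$ and $\mu$. All quantities are even in $\mu$, so we take $\mu\geq0$. We put $\hbar=k_B=1$ and $v=v_F$. The fine-structure constant $\alpha>0$ and the ratio $\beta=v/c<1$ are arbitrary fixed numbers, and
\begin{equation}
g=\frac{\pi\alpha}{2\beta},\qquad d=\frac{a}{v}.
\end{equation}
For an imaginary frequency $i\xi$ and an in-plane wave number $k_\bot$ we define
\begin{gather}
\kappa=vk_\bot,\qquad Q=\sqrt{\xi^2+\kappa^2},\qquad x=\frac{\xi}{Q},\qquad y=\frac{\kappa}{Q},\nonumber\\
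w=\sqrt{y^2+\beta^2x^2},\qquad \rho=Qw .
\end{gather}
Note that $\beta\leq w\leq1$ and that $\rho/v=q=(k_\bot^2+\xi^2/c^2)^{1/2}$.

The two independent components of the polarization tensor are written as
\begin{equation}
\Pi_{00}=\frac{\pi\alpha ck_\bot^2}{Q}Z_\TM,\qquad
k_\bot^2\Pi_{\rm tr}-q^2\Pi_{00}=\frac{\pi\alpha k_\bot^2Q}{c}Z_\TE .
\end{equation}
The reflection coefficients\cite{BFGV,FMV} for the transverse magnetic (TM) and transverse electric (TE) polarizations are then $R_\TM$ and $-R_\TE$, where
\begin{equation}
R_\sigma=\frac{X_\sigma}{1+X_\sigma},\qquad X_\TM=gwZ_\TM,\qquad X_\TE=\frac{g\beta^2}{w}Z_\TE .
\end{equation}
It is shown in Sec.~3 that $X_\sigma\geq0$. The free energy per unit area is
\begin{equation}
{\cal F}(a,T)=\frac{1}{2\pi v^2}\sum_\sigma\langle L_\sigma\rangle_T,\qquad
L_\sigma=\ln\left(1-R_\sigma^2e^{-2d\rho}\right).
\label{F}
\end{equation}
Here, with $\xi_l=2\pi Tl$ and the term $l=0$ taken with weight $1/2$,
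\begin{gather}
\langle\varphi\rangle_T=T\sum_{l\geq0}{}'\int_0^\infty\kappa\,d\kappa\,\varphi(\xi_l,\kappa),\nonumber\\
\langle\varphi\rangle_0=\frac{1}{2\pi}\int_0^\infty\! d\xi\int_0^\infty\!\kappa\,d\kappa\,\varphi
=\frac{1}{2\pi}\int_0^\infty\! Q^2dQ\int_0^1\!dx\,\varphi .
\end{gather}
The pressure and entropy are $P=-\partial{\cal F}/\partial a$ and ${\cal S}=-\partial{\cal F}/\partial T$. The superscript $(0)$ refers to the tensor at $T=0$ with the same $\mu$, and $\Delta_T$ denotes the difference between the values at $T$ and at zero temperature. The implicit part of $\Delta_T{\cal F}$ is produced by $\langle L^{(0)}\rangle_T-\langle L^{(0)}\rangle_0$, and the explicit part by $\langle\Delta_TL\rangle_T$.

We shall need the functions
\begin{equation}
\Omega=\frac{R^2}{e^{2d\rho}-R^2},\qquad \Theta=-\frac{X}{2}\,\partial_XL=(1-R)\Omega .
\end{equation}
The logarithm in Eq.~(\ref{F}) can be factorized,
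\begin{equation}
L=\sum_\pm\ln\left[1+(1\pm e^{-d\rho})X\right]-2\ln(1+X).
\label{fact}
\end{equation}
Differentiation gives, for all $X\geq0$,
\begin{equation}
|\partial_XL|\leq\frac{2Xe^{-2d\rho}}{(1+X)^2},\qquad
|\partial_X^2L|\leq\frac{2e^{-2d\rho}}{(1+X)^2}.
\label{dL}
\end{equation}

Two elementary facts about Matsubara sums are used below. First, let $f(\xi)=\int_0^\infty\kappa\,d\kappa\,\varphi$ and $f'$ decay at infinity, and let $f$ and $f''$ be integrable on $(0,\infty)$. The Euler--Maclaurin remainder is proportional to $T^2$ times the integral of $f''$ against a function of period $2\pi T$ with zero mean. By the Riemann--Lebesgue lemma,
\begin{equation}
\langle\varphi\rangle_T-\langle\varphi\rangle_0=-\frac{\pi}{6}T^2f'(+0)+o(T^2).
\label{EM}
\end{equation}
Second, the terms of $\langle\varphi_T\rangle_T$ with $l\geq1$ form the integral of a step function, obtained by replacing $\xi$ with the next Matsubara frequency above it. Suppose that $\varphi_T\to\varphi$ locally uniformly for $\xi,\kappa>0$, and that $|\varphi_T|$ has an integrable majorant which does not increase with $\xi$. Then the sum of these terms tends to $\langle\varphi\rangle_0$ by dominated convergence. The letter $C$ stands for positive constants independent of $T$, $\xi$ and $\kappa$.

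\section{Bounds on the Polarization Tensor}

In our variables the tensor of Refs.~\citen{BKMP} and \citen{BFV}, as collected in Sec.~II of Ref.~\citen{KM20}, takes the form
\begin{gather}
\pi Z_\sigma=\Psi(D)+Y_\sigma,\qquad
Y_\sigma=4\int_D^\infty du\,N(Qu/2)K_\sigma(u),\label{Z}\\
D=\frac{2m}{Q},\qquad N(E)=\sum_\pm\frac{1}{e^{(E\pm\mu)/T}+1},\nonumber\\
\Psi(D)=2\left[D+(1-D^2)\arctan\frac1D\right]=4\int_0^1\frac{(1-s^2)\,ds}{\sqrt{1+D^2-s^2}}.\nonumber
\end{gather}
The last integral shows that $0<\Psi\leq\min[\pi,8/(3D)]$. The kernels are
\begin{gather}
y^2K_\TM=1-\re\!\left(S-\frac{y^2D^2}{S}\right),\qquad
y^2K_\TE=\re\!\left(S-\frac{y^2}{S}\right)-x^2,\nonumber\\
S=\sqrt{1+y^2D^2-u^2-2ixu},\qquad \re S>0 .
\end{gather}
Values at $x=0$ and $x=1$ are understood as limits.

Let $p=\re S$, so that $S=p-ixu/p$. The equation for the real part of $S^2$ can be written in either of the forms
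\begin{gather}
(1-p^2)(p^2+u^2)=y^2(u^2-D^2p^2),\nonumber\\
(p^2-x^2)(p^2+u^2)=y^2(1+D^2)p^2 .
\label{p}
\end{gather}
The second form gives $p\geq x$. If $p>1$ and $u\geq D$, the first would give $p^2+u^2\leq y^2u^2$, which is impossible. Hence $x\leq p\leq1$. We introduce
\begin{gather}
H=\frac{1-p}{y^2}=\frac{u^2-D^2p^2}{(1+p)(p^2+u^2)},\nonumber\\
G=\re\frac1S=\frac{p^3}{p^4+x^2u^2},\qquad J=\frac{x^2u^2}{p^4+x^2u^2}.
\end{gather}
Then $0\leq H\leq1$, $0\leq G\leq1/|S|$, and
\begin{equation}
K_\TM=H+D^2G,\qquad K_\TE=1-H-G=J-H(1+y^2G).
\label{K}
\end{equation}
In particular, $K_\TM\geq0$. From $x\leq p\leq1$ one also finds
\begin{gather}
\frac{u^2-D^2}{2}\leq(1+u^2)H\leq\frac{u^2-x^2D^2}{2x^3},\qquad x\leq(1+u^2)G\leq\frac{1}{x^2},\nonumber\\
x^2u^2\leq(1+u^2)J\leq\frac{u^2}{x^2},\qquad 1\leq1+y^2G\leq1+\frac{y^2}{x}\leq\frac{1}{x^2}.
\end{gather}
We insert these inequalities in Eq.~(\ref{K}), use $u\geq D$ and $2x-x^2\leq1$, and integrate. The result is
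\begin{gather}
xY\leq Y_\TM\leq x^{-3}Y,\qquad (2x^2-x^{-5})Y\leq Y_\TE\leq(2x^{-2}-1)Y,\label{bounds}\\
Y=2\int_D^\infty du\,N(Qu/2)\,\frac{u^2+D^2}{1+u^2}.\nonumber
\end{gather}
With $Q$ replaced by $\xi_l$, the function $Y$ is the asymptotic expression of Refs.~\citen{KM15}, \citen{K16} and \citen{Bim}. Equation~(\ref{bounds}) holds for every $l\geq1$ without restrictions on $T$, $k_\bot$, $m$ or $\mu$. It also bounds the reflection coefficients, since $R_\sigma$ increases with $Y_\sigma$. For example, at $T=300\,$K and $k_\bot=1/(200\,{\rm nm})$ both $Y_\sigma$ differ from $Y$ by less than $0.2\%$ at all $l\geq1$.

We next consider the dependence on the chemical potential. Following Maldague,\cite{Mal} the thermal tensor is an average of zero-temperature tensors,
\begin{equation}
Z_\sigma=\int_{-\infty}^\infty dM\,W(M-\mu)Z_\sigma^{(0)}(|M|),\qquad
W(E)=\frac{1}{4T\cosh^2(E/2T)},
\label{Mal}
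\end{equation}
because $N(E)$ is the integral of $W(M-\mu)$ over $|M|>E$. For $M\leq m$ one has $\pi Z^{(0)}_\sigma(M)=\Psi$. For $M>m$ the integral in Eq.~(\ref{Z}) extends to $U=2M/Q$ and is elementary.\cite{Bim,KM20} With $S$ and $p$ taken at $u=U$, $z=U+ix$ and $b^2=z^2+S^2=y^2(1+D^2)$,
\begin{align}
\pi Z_\TM^{(0)}&=\frac{4U-2\re(zS)}{y^2}+2(1-D^2)\theta=\frac{4U}{1+x}-V+2(1-D^2)\theta,\nonumber\\
\pi Z_\TE^{(0)}&=\frac{2\re(zS)-4x^2U}{y^2}+2(1-D^2)\theta=\frac{4Ux}{1+x}+V+2(1-D^2)\theta,
\label{closed}
\end{align}
where $\re(zS)=U(p+x^2/p)$ and
\begin{equation}
\theta=\re\arccos\frac zb=\arctan\frac pU,\qquad
V=\frac{2U(p-x)^2}{py^2}=\frac{2Up(1+D^2)}{p^2+U^2}\,\frac{p-x}{p+x}.
\end{equation}
This is verified by differentiating in $U$ and by putting $U=D$, where $S=1-ixD$.

Since $U\geq D$ and $p\leq1$, we have
\begin{equation}
\frac{4Ux}{1+x}+V\geq\frac{D^2}{U}\left(\frac{4px}{p+x}+2p\,\frac{p-x}{p+x}\right)=\frac{2D^2p}{U}\geq2D^2\theta .
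\end{equation}
Thus $Z_\TE^{(0)}\geq0$. Using also $K_\TM\geq0$ and $0\leq V\leq2U$, we obtain for all $M\geq0$
\begin{equation}
0\leq Z_\sigma^{(0)}(M)\leq1+\frac{3M}{Q}.
\label{crude}
\end{equation}
By Eq.~(\ref{Mal}), $Z_\sigma\geq0$ at any temperature.

The positivity of $K_\TM$ fixes the sign of the thermal effect in the nonretarded limit, $\beta\to0$ at fixed $g$. There only the TM mode survives, $\rho=\kappa$, and both $-{\cal F}$ and $-P$ are positive combinations of the Matsubara sums of $R_\TM^{2n}$. If $\mu\leq m$, then $N(E)$, and hence $R_\TM$, increases with $T$ at fixed $\xi$. Further, the spectral representation of the density response makes $X_\TM$ a Stieltjes function of $\xi^2$. Then $R_\TM$ is also a Stieltjes function,\cite{SSV} and its powers are positive mixtures of Gaussians $e^{-s\xi^2}$. For each Gaussian the sum
\begin{equation}
T\sum_{l\geq0}{}'e^{-s\xi_l^2}=\frac{1}{4\sqrt{\pi s}}\sum_{n=-\infty}^{\infty}e^{-n^2/(4sT^2)}
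\end{equation}
increases with $T$. So, in this limit and for $\mu\leq m$, both parts of the thermal pressure are attractive and the entropy is nonnegative at all $a$ and $T$.

\section{Origin of the Thermal Effect for Pristine Graphene}

For $m=\mu=0$ we measure $\xi$ and $\kappa$ in units of $T$. Then $d$ is replaced by $\tau=aT/v$, and
\begin{equation}
P(a,T)=-\frac{T^4}{\pi v^3}\sum_\sigma\langle\rho\,\Omega_\sigma\rangle_1 .
\label{P}
\end{equation}
The pressure $P(a,0)$ is given by the same formula with $\langle\ldots\rangle_0$ and $Z_\sigma=1$, that is, with
\begin{equation}
R^{(0)}_\TM=\frac{gw}{1+gw},\qquad R^{(0)}_\TE=\frac{g\beta^2}{w+g\beta^2}.
\end{equation}
All estimates in this section are uniform in $\tau$.

In the region $Q\leq2$ we do not linearize. It contains only the term $l=0$, and $\rho\Omega\leq\rho X/2\leq C$ there by Eqs.~(\ref{Mal}) and (\ref{crude}). With an error $O(1)$ we may therefore insert a smooth factor $\chi(Q)$, equal to 0 for $Q\leq1$ and to 1 for $Q\geq2$, in both the sum and the integral.

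For $Q\geq1$ the $X_\sigma$ are bounded. Hence $R_\sigma$ stays away from unity, and $\Omega$ and its derivatives in $X$ are bounded. Each differentiation of $\Omega^{(0)}$ or $\partial_X\Omega^{(0)}$ in $\xi$ gains a factor $1/Q$, because $w\geq\beta$ and the functions $(\tau\rho)^ne^{-2\tau\rho}$ are bounded. For a smooth, rapidly decreasing function $\varphi$ that is even in $\xi$, the Poisson formula and $j\geq2$ integrations by parts give
\begin{equation}
|\langle\varphi\rangle_1-\langle\varphi\rangle_0|\leq C\langle|\partial_\xi^j\varphi|\rangle_0 .
\label{Poi}
\end{equation}
For $\varphi=\chi\rho\Omega^{(0)}$ and $j=5$ the integrand on the right is $O(Q^{-4})$, and the integral converges. The implicit part of $\Delta_TP$ is thus $O(T^4/v^3)$.

We turn to the explicit part. For $u\leq1/2$ one has $p^2\geq1-u^2$, so that $p=1+O(u^2)$ uniformly in $x$. Equation~(\ref{K}) then yields
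\begin{equation}
K_\sigma=\tfrac12h_\sigma u^2+O(u^4),\qquad h_\TM=1,\qquad h_\TE=3x^2-2 .
\end{equation}
For $u\geq1/2$ one has $|K_\sigma|\leq1+|1-u^2|^{-1/2}$, and this range contributes $O(e^{-Q/4})$ to Eq.~(\ref{Z}). Using $\int_0^\infty s^2ds/(e^s+1)=3\zeta(3)/2$, we find, uniformly in $x$,
\begin{equation}
Z_\sigma=1+\frac{48\zeta(3)}{\pi}\,\frac{h_\sigma}{Q^3}+O(Q^{-5}),\qquad Q\geq1 .
\end{equation}
Consequently,
\begin{equation}
\rho\,\Delta_T\Omega_\sigma=\frac{48\zeta(3)}{\pi}\,\frac{h_\sigma\rho}{Q^3}\,(X\partial_X\Omega)^{(0)}_\sigma+O(Q^{-4}).
\end{equation}
The remainder contributes $O(1)$ to the sum. In the first term, Eq.~(\ref{Poi}) with $j=2$ replaces the sum by the integral with an error $O(1)$, and $\chi$ can then be removed at the same cost. At fixed $x$ the coefficient $R^{(0)}$ is constant and $(\rho/Q)\,dQ=d\rho$. The integral over $Q$ is therefore
\begin{equation}
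X\partial_X\int_0^\infty\Omega\,d\rho=-\frac{1}{2\tau}X\partial_X\ln(1-R^2)=\frac{1}{\tau}\,\frac{R^2}{1+R}.
\end{equation}
Substituting this in Eq.~(\ref{P}), we arrive at
\begin{gather}
\Delta_TP=-\frac{T^3}{v^2a}\left[A+O(\tau)\right],\label{Pres}\\
A=\frac{24\zeta(3)}{\pi^3}\int_0^1dx\left[\psi_\TM+(3x^2-2)\psi_\TE\right],\qquad
\psi_\sigma=\frac{(R^{(0)}_\sigma)^2}{1+R^{(0)}_\sigma}.
\label{A}
\end{gather}

By scaling, $\Delta_T{\cal F}=T^3F(\tau)/v^2$ with some function $F$, and Eq.~(\ref{Pres}) states that $F'(\tau)=A/\tau+O(1)$. Integration gives
\begin{align}
\Delta_T{\cal F}&=-\frac{T^3}{v^2}\left[A\ln\frac1\tau+B+O(\tau)\right],\nonumber\\
{\cal S}&=\frac{T^2}{v^2}\left[3A\ln\frac1\tau+3B-A+O(\tau)\right],
\label{Fres}
\end{align}
where the constant $B$ depends only on $\alpha$ and $\beta$.

The coefficient $A$ is positive. Indeed, the integrand in Eq.~(\ref{A}) equals $(\psi_\TM-\psi_\TE)+(3x^2-1)\psi_\TE$. The first term is positive for $x<1$ because $w>\beta$. The second has a nonnegative integral, since both factors increase with $x$ and $3x^2-1$ has zero mean. Thus the ratio of the explicit to the implicit thermal pressure grows in magnitude at least as $1/\tau$ when $\tau\to0$.

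For small $\beta$ we use $0\leq w-y\leq\beta^2/y$ and $\psi_\TE\leq g^2\beta^2$. At fixed $g$ this leads to
\begin{gather}
A=\frac{12\zeta(3)}{\pi}\left[\eta(g)-\frac12\eta(2g)\right]+O(\beta^2),\label{Aeta}\\
\eta(g)=\frac{2}{\pi^2}\int_0^1\frac{gy\,dx}{1+gy}
=\frac{2}{\pi^2}\left[1-\frac{\pi}{2g}+\frac{{\rm arccosh}\,g}{g\sqrt{g^2-1}}\right].\nonumber
\end{gather}
For $\beta=1/300$ one has $g\approx3.439$ and $A\approx0.277$.

Equation~(\ref{Aeta}) has a simple interpretation, which also serves as a check. The function $\eta(g)$ is the known rate $d\ln v/d\ln(1/k_\bot)$ at which the Coulomb interaction renormalizes the Fermi velocity in the random-phase approximation.\cite{GGV,Son} At $k_\bot\ll1/a$ both sheets screen the interaction, and the rate becomes $\eta(2g)/2$. The second sheet thus lowers the velocity of thermal quasiparticles by the fraction $[\eta(g)-\eta(2g)/2]\ln(1/\tau)$. Inserting this change in the free energy $-6\zeta(3)T^3/(\pi v^2)$ of two ideal Dirac gases reproduces the logarithm in Eq.~(\ref{Fres}). For a single sheet, the corresponding logarithm in the specific heat was found by Vafek.\cite{Vaf}

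\section{Chemical Potential at the Band Edge}

Now let $\mu=m>0$, with $a$ fixed. In the estimates we put $m=1$ and assume $T\leq1$. Here $\pi Z^{(0)}_\sigma=\Psi$, so that $X_\sigma^{(0)}\leq C\min(1,Q)$. Since $\Psi/Q$ is analytic in $Q^2$ near zero, $\partial_\xi^2L^{(0)}$ is bounded there. By Eq.~(\ref{EM}), the implicit part is $O(T^2)$.

To treat the explicit part we introduce $\lambda=\min(1,Q^2+4x^2)$. At $u=2E/Q$,
\begin{equation}
Q^2S^2=(Q-2ix)^2-4(E-1)(E+1+ixQ).
\end{equation}
For $0\leq E-1\leq\lambda/40$ the second term is at most one half of the first in magnitude. In this range $G\leq|S|^{-2}\leq2Q^2/(Q^2+4x^2)$, and Eq.~(\ref{K}) gives $|K_\sigma|\leq9/\lambda$. We use this bound for $1\leq M\leq1+\lambda/40$, and Eq.~(\ref{crude}) for the other $M$ with $|M|>1$. It follows that
\begin{equation}
\left|Z^{(0)}_\sigma(|M|)-Z^{(0)}_\sigma(1)\right|\leq C\left(1+\frac1Q\right)(1+|M|)\min\left(1,\frac{|M-1|}{\lambda}\right).
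\end{equation}
After averaging with Eq.~(\ref{Mal}),
\begin{equation}
|\Delta_TZ_\sigma|\leq C\left(1+\frac1Q\right)\min\left(1,\frac T\lambda\right).
\label{edge}
\end{equation}
Moreover, $\int_0^\infty EW(E)\,dE=T\ln2$, and therefore, locally uniformly in $Q>0$,
\begin{equation}
\frac{\Delta_TZ_\sigma}{T}\to\frac{8\ln2}{\pi Q}K_\sigma(D),\qquad
K_\TM(D)=\frac{D^2}{1+x^2D^2},\qquad K_\TE(D)=x^2K_\TM(D).
\end{equation}

By Eqs.~(\ref{dL}) and (\ref{edge}), the term $l=0$ of $\langle\Delta_TL\rangle_T$ is bounded by
$CT\int d\kappa\,(1+\kappa)e^{-2d\kappa}\min(1,T/\lambda)=o(T)$.
For $l\geq1$ we separate the part of $\Delta_TL$ linear in $\Delta_TX$. It is bounded by $CTe^{-2d\rho}/\lambda$. The rest is bounded by
\begin{equation}
Ce^{-2d\rho}\min\left(|\Delta_TX|,|\Delta_TX|^2\right)\leq CT^{5/4}e^{-2d\rho}\left(\frac{1+1/Q}{\lambda}\right)^{5/4}.
\end{equation}
Both majorants decrease with $\xi$. Both are integrable with the measure $Q^2dQ\,dx$, because $\int_0^1\lambda^{-s}dx\leq CQ^{1-2s}$ for $s>1/2$ and $Q\leq1$. The nonlinear part is thus $O(T^{5/4})$, and the limit can be taken in the linear part, $-2\Theta^{(0)}\Delta_TZ/Z^{(0)}$. Restoring $m$, we obtain
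\begin{gather}
\Delta_T{\cal F}=-{\cal S}_0(a)T+o(T),\label{S0}\\
{\cal S}_0(a)=\frac{16m^2\ln2}{\pi^2v^2}\int_0^\infty\frac{Q\,dQ}{\Psi(2m/Q)}\int_0^1dx\,
\frac{\Theta^{(0)}_\TM+x^2\Theta^{(0)}_\TE}{Q^2+4m^2x^2}>0 .\nonumber
\end{gather}
This is the exact value of the entropic anomaly discovered in Ref.~\citen{KM20}.

For large separations we substitute $x=Qs/(2m)$ and rescale $Q$ by $1/d$. One has $\Psi\simeq4Q/(3m)$ and $\Theta^{(0)}_\TM\simeq[4gQ/(3\pi m)]^2e^{-2dQ}$, while the TE term drops out. The bounds $\Theta^{(0)}\leq CQ^2e^{-2\beta dQ}$ and $1/\Psi\leq C(1+1/Q)$ justify the limit, and
\begin{equation}
\lim_{a\to\infty}a^2{\cal S}_0(a)=\frac{\alpha^2\ln2}{3\pi\beta^2}.
\label{S0a}
\end{equation}
The right-hand side does not depend on the gap and is approximately 0.35.

Equation~(\ref{S0a}) can be checked by electrostatics. At $\mu=m$, heating brings $2mT\ln2/(\pi v^2)$ carriers per unit area into each sheet. The other sheet has the static reflection coefficient $2\alpha ck_\bot/(3m)$ at small $k_\bot$, so each carrier has the image energy $-\alpha^2c^2/(12ma^2)$. Twice the product of the density and this energy is $-T\alpha^2\ln2/(3\pi\beta^2a^2)$, in agreement with Eqs.~(\ref{S0}) and (\ref{S0a}). The anomaly is therefore associated with the charge supplied by the reservoir which holds $\mu$ at the band edge.

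\section{Negative Entropy for Doped Graphene}

Finally, let $\mu>m\geq0$, with $a$ fixed. We denote the Fermi wave number by $k_F$ and put $\kappa_F=vk_F=(\mu^2-m^2)^{1/2}$. We first describe the singularities of $Z^{(0)}_\sigma(M)$ for $M$ in a small interval $|M-\mu|\leq\epsilon$ lying above $m$.

Writing $p=xt$ and solving Eq.~(\ref{p}), one finds
\begin{equation}
t^2=\frac{8M^2}{\Gamma+\sqrt{\Gamma^2+16M^2\xi^2}},\qquad \Gamma=4M^2-4y^2m^2-Q^2 .
\end{equation}
Thus $t$ is positive and analytic when $\Gamma>0$. Both $V$ and $\theta$ then contain the factor $x$, and Eq.~(\ref{closed}) gives
\begin{equation}
Z_\TM^{(0)}=\frac{\Phi_\TM(x,Q,M)}{Q},\qquad Z_\TE^{(0)}=\frac{x\,\Phi_\TE(x,Q,M)}{Q}.
\label{small}
\end{equation}
The functions $\Phi_\sigma$ are analytic and positive for $0\leq x\leq1$ and $0\leq Q\leq Q_0$, with a sufficiently small $Q_0$. Positivity follows from their values at $Q=0$,
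\begin{equation}
\Phi_\TE=s\,\Phi_\TM=\frac{8(M^2-m^2)}{\pi M(s+x)},\qquad s=\sqrt{1-\frac{y^2m^2}{M^2}} .
\end{equation}

The only other singularity is the Kohn point $\xi=0$, $\kappa=2(M^2-m^2)^{1/2}$, where $S=0$. Near it $\arccos(z/b)=\arcsin(S/b)$, so Eq.~(\ref{closed}) is the real part of a function analytic in $S$. Also $Q^2S^2=-\Gamma-4i\xi M$ is comparable in magnitude to
\begin{equation}
\delta=\min\left(1,\ \xi+\left|\kappa-2\sqrt{M^2-m^2}\right|\right).
\end{equation}
Hence, for $Q\geq Q_0/2$, the function $Z^{(0)}_\sigma$ is H\"older continuous in $M$ with exponent $1/2$. Its derivatives of order $j=1,2$ in $\xi$ and $M$ are $O(\delta^{1/2-j})$. At large $Q$ this follows from analyticity in $x$ and $1/Q$. Note that $\delta^{-3/2}$ is locally integrable in the $(\xi,\kappa)$ plane. From now on $\delta$ is taken at $M=\mu$.

We begin with the implicit part for the TM mode. By Eqs.~(\ref{fact}) and (\ref{small}), $L^{(0)}_\TM-\ln Q$ is analytic in $x$ and $Q$ near $Q=0$. Therefore $\partial_\xi^2L^{(0)}_\TM=O(Q^{-2})$ there, and Eq.~(\ref{EM}) applies. For $\kappa>2\kappa_F$, Eq.~(\ref{closed}) is smooth and even in $\xi$, and does not contribute to $f'(+0)$. For $\kappa<2\kappa_F$ and $\xi\to0$ it gives
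\begin{equation}
X_\TM^{(0)}=\frac{4\alpha\mu}{\beta\kappa},\qquad
\kappa\,\partial_\xi\ln X^{(0)}_\TM=-\frac{4\mu^2-\kappa^2}{2\mu\sqrt{4\kappa_F^2-\kappa^2}} .
\end{equation}
As a result,
\begin{equation}
f'_\TM(+0)=I_1\equiv\int_0^{2\kappa_F}d\kappa\,\Theta^{(0)}_\TM(0,\kappa)\,\frac{4\mu^2-\kappa^2}{\mu\sqrt{4\kappa_F^2-\kappa^2}} .
\label{I1}
\end{equation}

For the TE mode, $\partial_\xi L^{(0)}$ vanishes at $\xi=0$ for all $\kappa\neq0,2\kappa_F$. Indeed, $L^{(0)}=O(\xi^2)$ for $\kappa<2\kappa_F$, and $L^{(0)}$ is even in $\xi$ for $\kappa>2\kappa_F$. The region $\kappa\geq Q_0/2$ thus gives a function with an integrable second derivative and zero slope at $\xi=0$. A nonzero slope arises, however, from $\kappa^2\sim\xi$. For $\xi\ll\kappa\ll\kappa_F$, Eq.~(\ref{small}) reduces to the Landau-damping form
\begin{equation}
X_*=\frac{\omega_0\xi}{\kappa^2},\qquad \omega_0=4\alpha\beta\kappa_F .
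\end{equation}
Let $R_*=X_*/(1+X_*)$ and $L_*=\ln(1-R_*^2)$. Then
\begin{equation}
\int_0^\infty\kappa\,d\kappa\,L_*=\frac{\omega_0\xi}{2}\int_0^\infty ds\,\ln\frac{s(s+2)}{(s+1)^2}=-\omega_0\xi\ln2 .
\label{ln2}
\end{equation}

To estimate the difference between $L_\TE^{(0)}$ and $L_*$, we use the identity
\begin{equation}
L=\ln(1-R^2)+\ln(1+\Lambda),\qquad \Lambda=\left(1-e^{-2d\rho}\right)\frac{X^2}{1+2X},
\label{split}
\end{equation}
and the operator ${\cal D}=\xi\partial_\xi=xy^2\partial_x+x^2Q\partial_Q$. By Eq.~(\ref{small}), the first two ${\cal D}$-derivatives of $\ln X$ and $\ln\Lambda$ are bounded for $Q\leq Q_0$.

Consider $\xi\leq\kappa\leq Q_0/2$. There $\ln(X/X_*)$ and its first two ${\cal D}$-derivatives are $O(\xi/\kappa+\kappa)$. The derivatives $(X\partial_X)^n\ln(1-R^2)$ are $O(R^2)$ for $n\geq1$. Finally, $\Lambda\leq C\kappa R_*^2(1+X_*)$. It follows that
\begin{equation}
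\left|{\cal D}^j\left(L_\TE^{(0)}-L_*\right)\right|\leq C\,\frac{\xi^2}{(\xi+\kappa^2)^2}\left(\kappa+\frac\xi\kappa\right),\qquad j=0,1,2 .
\end{equation}
The integral of the right-hand side with $\kappa\,d\kappa$ is $O(\xi^{3/2})$. For $\kappa\leq\xi$, both ${\cal D}^jL_\TE^{(0)}$ and ${\cal D}^jL_*$ are $O(1+|\ln\kappa|)$, which contributes $O(\xi^2|\ln\xi|)$. The part of Eq.~(\ref{ln2}) with $\kappa\geq Q_0/2$ and its ${\cal D}$-derivatives are $O(\xi^2)$. So the contribution of $\kappa\leq Q_0/2$ to $f_\TE$ differs from Eq.~(\ref{ln2}) by a function with first derivative $O(\xi^{1/2})$ and second derivative $O(\xi^{-1/2})$. Equation~(\ref{EM}) is again applicable, with
\begin{equation}
f'_\TE(+0)=-\omega_0\ln2 .
\label{fTE}
\end{equation}

It remains to find the explicit part. In Eq.~(\ref{Mal}) we replace $Z^{(0)}(|M|)$ by $Z^{(0)}(\mu)$ for $|M-\mu|>\epsilon$. This keeps $Z$ nonnegative and, by Eqs.~(\ref{crude}) and (\ref{dL}), changes ${\cal F}$ by $O(e^{-\epsilon/T})$. The weight $W$ is even and has the second moment $\pi^2T^2/3$. Therefore
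\begin{equation}
\frac{\Delta_TZ_\sigma}{T^2}\to\frac{\pi^2}{6}\,\partial_\mu^2Z^{(0)}_\sigma
\end{equation}
locally uniformly away from the two singular points.

For $Q\leq Q_0$, Eq.~(\ref{small}) gives $|\Delta_TZ|\leq CT^2Z^{(0)}$, and hence $|\Delta_TL|\leq CT^2$. For $Q\geq Q_0$ we have
\begin{equation}
\left|Z^{(0)}(M)-Z^{(0)}(\mu)-(M-\mu)\partial_\mu Z^{(0)}\right|\leq C(M-\mu)^2\delta^{-3/2}.
\end{equation}
When $|M-\mu|$ is less than a small multiple of $\delta$, this follows from the bound on the second derivative. Otherwise it follows from the H\"older continuity and the bound on the first derivative. The H\"older continuity also gives $|\Delta_TZ|\leq CT^{1/2}$. Altogether,
\begin{equation}
|\Delta_TL|\leq Ce^{-2d\rho}\min\left(T^{1/2},\,T^2\delta^{-3/2}\right).
\end{equation}
The term $l=0$ is then $O(T^{5/2})$. For $l\geq1$ the function $e^{-2d\rho}\delta^{-3/2}$ is an integrable majorant which decreases with $\xi$, and the limit can be taken. Adding the implicit part from Eqs.~(\ref{EM}), (\ref{I1}) and (\ref{fTE}), we arrive at
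\begin{gather}
\Delta_T{\cal F}=-\gamma(a)T^2+o(T^2),\qquad
\gamma(a)=\frac{I_1+I_2-4\alpha\beta\kappa_F\ln2}{12v^2},\label{gamma}\\
I_2=\int_0^\infty d\xi\int_0^\infty\kappa\,d\kappa\sum_\sigma\Theta^{(0)}_\sigma\,
\frac{\partial_\mu^2Z_\sigma^{(0)}}{Z_\sigma^{(0)}} .\nonumber
\end{gather}
The explicit part, represented by $I_2$, thus enters at the same order as the implicit one. For instance, at $m=0$ Eq.~(\ref{p}) shows that $p$ decreases with $u$. Then $K_\TM$ increases, and the TM contribution to $I_2$ is strictly positive.

We now let $a$ be large. The region $Q\geq Q_0$ contributes to $I_1$ and $I_2$ only exponentially small terms. For $Q\leq Q_0$ the ratio $\partial_\mu^2Z^{(0)}/Z^{(0)}$ is bounded and $\Theta\leq(e^{2d\rho}-1)^{-1}$, so that $I_2=O(d^{-3})$. In Eq.~(\ref{I1}),
\begin{equation}
\Theta^{(0)}_\TM(0,\kappa)=\frac{\beta}{4\alpha\mu}\,\frac{\kappa}{e^{2d\kappa}-1}\left[1+O(\kappa)+O(1/d)\right],
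\end{equation}
which gives $I_1=\pi^2\beta/(48\alpha\kappa_Fd^2)+O(d^{-3})$. As a result,
\begin{equation}
\gamma(a)=\frac1c\left[-\frac{\ln2}{3}\,\alpha k_F+\frac{\pi^2}{576\,\alpha k_Fa^2}\right]+O(a^{-3}).
\label{large}
\end{equation}
At a given carrier density, neither displayed term depends on the Fermi velocity or on the gap.

Equation~(\ref{large}) shows that $\gamma(a)<0$ at all sufficiently large separations. The quantity $-\Delta_T{\cal F}/T=\gamma T+o(T)$ is the mean value of the entropy over the interval $(0,T)$. This mean value vanishes with $T$, as the Nernst theorem requires, but it does so from below. Hence the Casimir entropy of doped graphene takes negative values at arbitrarily low temperatures.

A negative TE entropy is known for bulk metals with impurities\cite{Hoye} and in the regime of the anomalous skin effect.\cite{SE} Here it appears in clean graphene. As in the former case, the leading term does not depend on $a$, and the limit $T\to0$ must be taken first. This term comes from $\xi\sim T$ and $\kappa\sim(\omega_0T)^{1/2}$, so it requires $T\ll\omega_0$ and $T\ll v^2/(\omega_0a^2)$. For $m=0$ and $\mu=0.24\,$eV the scale $\omega_0$ corresponds to about $0.3\,$K.

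\section{Conclusions and Discussion}

We have shown that the simple expressions for the polarization tensor at nonzero Matsubara frequencies, previously tested numerically, obey the bounds (\ref{bounds}) for all values of the parameters. In the nonretarded limit with $\mu\leq m$, both parts of the thermal pressure are attractive at every separation and temperature.

At low temperature the leading thermal correction has been found exactly in three cases. For pristine graphene it is given by Eqs.~(\ref{Pres})--(\ref{Fres}), and it reflects the screening by one sheet of the velocity renormalization in the other. For $\mu=m$ the residual entropy is given by Eq.~(\ref{S0}). For doped graphene the coefficient of $T^2$ is given by Eq.~(\ref{gamma}). In ordinary units its limit at large separations is $-\gamma=\alpha k_Fk_B^2\ln2/(3\hbar c)$, which corresponds to a negative entropy. The remaining case, $\mu<m$, is covered by the $T^5$ law of Ref.~\citen{KM20}.

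All these statements refer to clean free-standing sheets described by the one-loop tensor of the Dirac model. The constant $B$ in Eq.~(\ref{Fres}) has not been evaluated, and the remainders in Secs.~5 and 6 are not uniform in $a$. The laws of Secs.~4--6 are asymptotic and do not replace computations for experiments at room temperature. It would be of interest to extend them to graphene on a substrate and to find how disorder modifies the negative entropy.

\end{document}
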